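# On the Iitaka dimension of pseudo-effective divisors in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ and $G$ be effective divisors on a smooth projective variety over an algebraically closed field, with $D-\varepsilon G$ pseudo-effective for some $\varepsilon>0$. We prove that if the numerical dimension of $D$ is at most $\kappa(G)+1$, then $D$ is numerically equivalent to an effective $\mathbf Q$-divisor of Iitaka dimension at least $\kappa(G)$. This is the numerical form of the Campana–Peternell conjecture for an arbitrary divisor, and the bound is sharp. We deduce cases of Iitaka's conjecture in positive characteristic in which the fibers are not assumed to satisfy abundance.

## 1. Introduction

Let $X$ be a smooth projective variety over an algebraically closed field $k$ of any characteristic. For $\mathbf R$-divisors $G$ and $D$, we write $G\le D$ if $D-G$ is pseudo-effective. We say that $D$ *dominates* $G$, and write $G\preceq D$, if $G\le cD$ for some $c>0$.

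We attach two numerical invariants to a pseudo-effective $\mathbf R$-divisor $D$. One is the numerical dimension $\nu(D)$ of [BDPP], recalled in §2. The other is
$$e(D):=\max\{\kappa(G)\mid G\text{ is an effective divisor and }G\preceq D\}.$$
Every effective $\mathbf R$-divisor $D'\equiv D$ satisfies $\kappa(D')\le e(D)\le\nu(D)$. Our main result produces actual sections from these numerical data.

**Theorem 1.1.** *Let $D$ be a pseudo-effective $\mathbf R$-divisor on $X$. Assume that either*

- *$\nu(D)=e(D)$, or*
- *$\nu(D)=e(D)+1$ and $D$ is numerically equivalent to an effective $\mathbf R$-divisor.*

*Then every $\mathbf R$-divisor $D'$ with $D\preceq D'\preceq D$ is numerically equivalent to an effective $\mathbf R$-divisor of Iitaka dimension $e(D)$.*

It follows that every effective divisor $D$ with $\nu(D)\le 2$, and every effective divisor on a threefold, is numerically equivalent to one of Iitaka dimension $e(D)$. This fails on a fourfold, with $\nu(D)=e(D)+2$ (Example 4.3).

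Campana and Peternell [CP] conjectured that $\kappa(K_X)=e(K_X)$ when $K_X$ is pseudo-effective. Over $\mathbf C$, Schnell [Sch] used singular metrics to reduce this to non-vanishing and a statement about fibrations over rationally connected varieties. A proof of the conjecture over $\mathbf C$ appears in [OAI2]. These results are specific to the canonical divisor. In characteristic zero, the first case of Theorem 1.1 is close to the results of Lehmann [Leh2] and Choi–Park [CPk] on abundant divisors. The main point is the second case, where $D$ is not abundant.

In characteristic $p$, the Frobenius morphism provides sections of $\lfloor mD\rfloor+A$ for a fixed ample divisor $A$, as in [CHMS]. The difficulty is to remove $A$. Theorem 1.1 does this in the following situation.

**Corollary 1.2.** *Let $g\colon X\to T$ be a surjective morphism of smooth projective varieties over $\overline{\mathbf F}_p$, with $T$ of general type. Suppose that the geometric generic fiber $F$ is smooth, connected and not uniruled, and that $\nu(K_F)\le\kappa(F)+1$. Then*
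$$\kappa(X)\ge\kappa(F)+\dim T.$$

Subadditivity fails in characteristic $p$ without some hypothesis on the fibers [CEKZ]. Over a base of general type, it has been proved when the Hasse–Witt matrix of $F$ is not nilpotent [Pat1], when $F$ is not uniruled and $K_F$ is big [Pat2], and when $K_X$ is relatively semiample and $F$ has mild singularities [Eji]. Corollary 1.2 requires no ordinarity, minimal model or abundance. We do not know how to remove the bound on $\nu(K_F)$. Over other fields of characteristic $p$ we obtain the inequality only up to numerical equivalence (Corollary 4.2).

The proof of Theorem 1.1 rests on a structure theorem valid for all pseudo-effective divisors.

**Theorem 1.3.** *Suppose that $k$ is uncountable, and let $D$ be a pseudo-effective $\mathbf R$-divisor on $X$. There is a dominant rational map $f\colon X\dashrightarrow Y$ to a projective variety of dimension $e(D)$, with irreducible general fibers, such that:*

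i) *$D$ dominates the pull-back of an ample divisor on $Y$.*

ii) *Let $x\in X$ be very general, and let $U$ be the closure of the fiber through $x$, with its reduced structure. For every $s>0$ there is an ample $\mathbf R$-divisor $A$, with $D+A$ rational, such that a section of $m(D+A)$ whose restriction to $U$ has order at least $ms$ at $x$ vanishes identically on $U$.*

In particular, either $D$ dominates a pencil, or the members of $|\lfloor mD\rfloor+A|$ have multiplicity $o(m)$ at a very general point, for every fixed $A$.

The idea of spreading multiplicity along chains of subvarieties comes from the work of Ein–Küchle–Lazarsfeld [EKL] and Hwang–Keum [HK] in characteristic zero. They differentiate in a parameter space. We use Hasse derivatives on $X$ itself.

Property ii) makes the Wronskian of the sections along the fibers involve only derivatives of negligible order, so its zero divisor is bounded by $D$. This use of Wronskians goes back to Cartan's second main theorem and to Weierstrass points; compare [SV] and the filtrations in [RV]. Determinants of jets also play a role in the proof of non-vanishing over $\mathbf C$ in [OAI1].

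In §2 we fix notation and recall what we need about positivity. The Wronskian estimate is proved in §3, and the results above are proved in §4.

## 2. Review of positivity and numerical dimension

Varieties are integral. A *model* of a projective variety is a normal projective variety mapping birationally onto it. We omit pull-backs under generically finite morphisms from the notation. The relations $\le$ and $\preceq$ between $\mathbf R$-Cartier classes may be checked on any common generically finite cover.

Intersection numbers of nef classes are monotone for $\le$. We also use *Siu's inequality*: if $H$ and $N$ are nef on an $n$-dimensional variety and $H$ is big, then
$$cH-N\ \text{ is big for }\ c>n\,\frac{(N\cdot H^{n-1})}{(H^n)}.\tag{2.1}$$
See [Laz, Thm. 2.2.15], whose proof is valid in any characteristic.

For a nonzero finite-dimensional subspace $V\subseteq k(X)$, let $N(V)$ be the pull-back of the hyperplane class under the map to $\mathbf P(V)$, taken on a model where this map is a morphism. We have $N(VV')=N(V)+N(V')$. If $V\subseteq H^0(X,E)$, then $N(V)\le E$. We call $V$ *birational* if the map to $\mathbf P(V)$ is birational onto its image. The next lemma holds over any ground field.

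**Lemma 2.1.** *If $V$ is birational, $c\in\mathbf Q$, and $cN(V)-N(V')$ is big, then $\tau V'^{\,a}\subseteq V^{ca}$ for some positive integer $a$ with $ca\in\mathbf Z$ and some rational function $\tau\neq0$.*

*Proof.* Let $\overline X\subseteq\mathbf P(V)$ be the image, and let $\mu\colon\widetilde X\to\overline X$ be a model on which $N(V')$ is defined. For some $b_0$ there is a nonzero section $\rho$ of $\mathcal O_{\overline X}(b_0)$ in the conductor of $\mu_*\mathcal O_{\widetilde X}$. For $b\gg0$ we then have
$$\rho\cdot H^0(\widetilde X,(b-b_0)N(V))\subseteq H^0(\overline X,\mathcal O(b))=V^b.$$
For $a$ large and divisible, $(ca-b_0)N(V)-aN(V')$ has a nonzero section $\tau_0$. Take $\tau=\rho\tau_0$. ∎

Let $D$ be pseudo-effective on the smooth $n$-dimensional variety $X$, and let $A$ be ample. The *numerical dimension* $\nu(D)$ is the largest $\ell$ for which there is $c>0$ with the following property: for every $\delta>0$, some nef class $H\le D+\delta A$ on a model of $X$ satisfies $(H^\ell\cdot A^{n-\ell})\ge c$.

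For nef $D$ this is the usual numerical dimension, and it equals Nakayama's $\kappa_\sigma(D)$ by [Nak] and [CHMS, Prop. 4.5]. In general the two invariants differ; see [Leh1] and [Les].

**Lemma 2.2.** i) *If $\pi\colon\widetilde X\to X$ is a smooth alteration, then $\nu(\pi^*D)\le\nu(D)$.*

ii) *If $g\colon X\to T$ is surjective, with smooth connected geometric generic fiber $F$, then $\nu(D)\le\nu(D|_F)+\dim T$.*

*Proof.* i) Let $H\le D+\delta A$ be nef on a model of $\widetilde X$. By flattening, we may assume that this model is finite over a model of $X$. The norm $H'$ of $H$ is nef, and $H\le H'\le\deg(\pi)(D+\delta A)$. Since $\pi^*A$ dominates every ample class on $\widetilde X$, the assertion follows.

ii) Put $t=\dim T$ and $\ell=\nu(D)-t$. We may assume that $\ell>0$. Choose a nef class $H\le D+\delta A$ with $(H^{\ell+t}\cdot A^{n-\ell-t})\ge c$. Let $S$ be a general $(\ell+t)$-dimensional complete intersection of multiples of $A$. By (2.1), we have $A|_S\le C\,H|_S$, with $C$ independent of $\delta\le1$. Hence, for $A_T$ ample on $T$, the number $(H^\ell\cdot g^*A_T^t\cdot A^{n-\ell-t})$ is bounded below by a positive constant. This gives $\nu(D|_F)\ge\ell$. ∎

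An *approximating sequence* for $D$ is a sequence of $\mathbf Q$-divisors $D_j$, supported on one fixed divisor, such that the classes $D_j-D$ are ample and tend to $0$.

We write $D=P_\sigma(D)+N_\sigma(D)$ for the divisorial Zariski decomposition. We use the following facts from [Nak, Ch. III] and [CHMS, §2].

- The negative part is subadditive. If $D$ is effective, so is $P_\sigma(D)$.
- If $N$ and $N_\sigma(D)-N$ are effective, then $D-N$ is pseudo-effective and $N_\sigma(D-N)=N_\sigma(D)-N$.
- If $N_\sigma(D)=0$, then $|mD_j|$ has no fixed components for $m$ sufficiently divisible.

To allow for inseparability, we define a *fibration* of $X$ to be a field $\mathbb E\supseteq k$, contained in a finite purely inseparable extension of $k(X)$, such that $\mathbb K=k(X)\mathbb E$ is a regular extension of $\mathbb E$. Let $X'$ be the normalization of $X$ in $\mathbb K$, and let $Y$ be a projective variety with function field $\mathbb E$. Then $f\colon X'\dashrightarrow Y$ has geometrically integral generic fiber.

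The morphism $X'\to X$ is a homeomorphism, and it maps a general fiber of $f$ birationally onto its image. We write $U_x\subseteq X$ for the closure of this image through a general point $x$, and $d=\dim U_x$. In characteristic $p$, composing $f$ with a power of Frobenius gives a rational map on $X$ with these fibers.

Finally, suppose that $k$ is uncountable and that a variety $J$ is defined over a countable algebraically closed subfield $k_0$. A point of $J(k)$ is *generic over $k_0$* if it lies on no proper subvariety defined over $k_0$. The group $\operatorname{Aut}(k/k_0)$ permutes these points transitively.

## 3. A general Wronskian estimate

Let $X$ be a normal projective variety, and let $z_1,\dots,z_d$ be a separating transcendence basis of $k(X)$ over a subfield $\mathbb E\supseteq k$. There is a unique $\mathbb E$-algebra homomorphism
$$\theta\colon k(X)\to k(X)[[T_1,\dots,T_d]],\qquad \theta(u)=\sum_\alpha\partial^\alpha(u)\,T^\alpha,$$
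with $\partial^0=\mathrm{id}$ and $\theta(z_i)=z_i+T_i$. The $\partial^\alpha$ are the Hasse derivatives. The following form of Eisenstein's theorem bounds their poles.

**Lemma 3.1.** *Given a reduced divisor $\Sigma$, there is an effective Cartier divisor $\Delta$ such that*
$$\partial^\alpha\,\mathcal O_X(E)\subseteq\mathcal O_X(E+|\alpha|\Delta)$$
*for all $\alpha$ and all Cartier divisors $E$ supported on $\Sigma$. If $\mathbb E=k$ and the $z_i$ are local coordinates at a smooth point $x\notin\Sigma$, we may take $\Delta$ to avoid $x$.*

*Proof.* The $\partial^\alpha$ preserve the structure sheaf on a dense open subset of $X\smallsetminus\Sigma$ where the $z_i$ are relative étale coordinates. In the second situation we choose this subset to contain $x$. By normality, it is enough to find, for each of the finitely many prime divisors $\Gamma$ in its complement, a constant $C$ with
$$\operatorname{ord}_\Gamma(\partial^\alpha u)\ge\operatorname{ord}_\Gamma(u)-C|\alpha|\quad\text{for all }u\text{ and }\alpha.\tag{3.1}$$

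Let $\mathcal O$ be the local ring of $\Gamma$, with uniformizer $\varpi$. Any given $u$ satisfies an equation $P(z,u)=0$ over $\mathbb E$ with $P_u(z,u)\ne0$. In $P(z+T,\theta(u))=0$, substitute $T=\varpi^{2c}T'$ and $\theta(u)=u+\varpi^cw$, and divide by $\varpi^cP_u(z,u)$. For $c\gg0$ we get $w=Q(T',w)$, where $Q\in\mathcal O[T',w]$ lies in the ideal $(T',w^2)$. Solving recursively gives $w\in(T')\mathcal O[[T']]$.

Choose $c\ge1$ that works for $\varpi$ and for the generators of a finitely generated $k$-algebra of which $\mathcal O$ is a localization. The homomorphism $u\mapsto\theta(u)(\varpi^{2c}T')$ then maps $\mathcal O$ into $\mathcal O[[T']]$, and it maps $\varpi$ to $\varpi$ times a unit. This proves (3.1) with $C=2c$. ∎

For the rest of this section $X$ is smooth, $k$ is uncountable, and $\mathbb E$ is a fibration of $X$, with $e=\dim Y$.

Let $V\subseteq k(X)$ be birational. After replacing $Y$ by a model depending on $V$, the closure of the image of $X'$ in $Y\times\mathbf P(V)$ is flat over $Y$. For $b\gg0$, the direct image $\mathcal V_b$ of $\mathcal O(b)$ is locally free, commutes with base change, and is generated by $V^b$. Its rank is $R_b=\dim_{\mathbb E}V^b\mathbb E$, and $R_b/R_{2b}\to2^{-d}$. By [KM], the limit
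$$\Pi_V:=\lim_{b\to\infty}\frac{c_1(\mathcal V_b)}{bR_b}$$
exists. It is a nef class on $Y$, and if $e\ge1$, then every Cartier divisor $M$ on $Y$ satisfies
$$(\Pi_V\cdot M^{e-1})=\frac{(N(V)^{d+1}\cdot f^*M^{e-1})}{(d+1)\,(N(V)^d\cdot U_x)}.\tag{3.2}$$
Here the numerator is computed on a model of $X'$.

**Proposition 3.2.** *Given a reduced divisor $\Sigma$ on $X$, there is an effective Cartier divisor $\Delta$ on $X'$ with the following property. Let $E$ be a divisor supported on $\Sigma$, let $V\subseteq H^0(X,E)$ be birational, and let $\ell\ge0$. Suppose that for very general $x$ and all $b$, every nonzero element of $V^b|_{U_x}$ has order at most $b\ell$ at $x$. Then:*

i) *$f^*\Pi_V\le E+\ell\Delta$.*

ii) *Let $\Gamma\subseteq\Sigma$ be a prime divisor dominating $Y$. If some nonzero $\sigma\in V^{b_0}\mathbb E$ is a section of $b_0E-a\Gamma$ at the generic point of $\Gamma$, where $a\in\mathbf Z_{\ge0}$, then*
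$$\frac{a}{2^{d+1}b_0}\,\Gamma\le E+\ell\Delta.$$

*Proof.* Apply Lemma 3.1 on $X'$ to a separating transcendence basis of $\mathbb K$ over $\mathbb E$.

Fix $b\gg0$, put $R=R_b$, and let $u_1,\dots,u_R\in V^b$ be an $\mathbb E$-basis of $V^b\mathbb E$. Since $\mathbb K$ is regular over $\mathbb E$, the $u_i|_{U_x}$ are linearly independent. By hypothesis, the matrix $(\partial^\alpha u_i(x))_{|\alpha|\le b\ell}$ has rank $R$. We can therefore choose $\alpha_1,\dots,\alpha_R$ with $|\alpha_i|\le b\ell$ such that
$$\operatorname{Wr}(v_1,\dots,v_R):=\det(\partial^{\alpha_i}v_j)$$
is nonzero at $(u_1,\dots,u_R)$.

This expression is alternating and $\mathbb E$-multilinear. Its values on $V^b$ therefore span $wW$, where $w=\operatorname{Wr}(u_1,\dots,u_R)$ and $W\subseteq\mathbb E$ is the image of $\bigwedge^RV^b$ in $\bigwedge^R_{\mathbb E}(V^b\mathbb E)\simeq\mathbb E$. Since $V^b$ generates $\mathcal V_b$, we have $N(W)=c_1(\mathcal V_b)$. Lemma 3.1 gives
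$$wW\subseteq H^0\big(X',R(bE+\lfloor b\ell\rfloor\Delta)\big).\tag{3.3}$$
Hence $f^*c_1(\mathcal V_b)\le bR(E+\ell\Delta)$, which proves i).

For ii), take $b=2rb_0$. The subspace $\sigma^rV^{rb_0}\mathbb E\subseteq V^b\mathbb E$ has dimension $R_{rb_0}$, and its elements are sections of $bE-ra\Gamma$ at the generic point of $\Gamma$. Evaluate $\operatorname{Wr}$ on a basis adapted to this subspace. The result differs from $w$ by an element of $\mathbb E^\times$, which is a unit along $\Gamma$. By Lemma 3.1, the section $w$ in (3.3) thus vanishes on $raR_{rb_0}\Gamma$. Divide by $bR_b$ and let $r\to\infty$. ∎

## 4. Proofs of the main results

We begin with Theorem 1.3. Fix an approximating sequence $(D_j)$ for $D$, supported on $\Sigma$. Let $k_0$ be a countable algebraically closed field over which $X$, $\Sigma$ and all $D_j$ are defined. A *generic point of $X$* will mean one that is generic over $k_0$. Multiples $mD_j$ are always understood to be integral.

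Let $x$ be a generic point of $X$, let $G\ni x$ be a subvariety, and let $s>0$. We call $(G,x)$ *$s$-thin* if there is $j$ such that, for all $m$,
$$\sigma\in H^0(X,mD_j)\ \text{ and }\ \sigma|_G\in\mathfrak m_{G,x}^{\lceil ms\rceil}\quad\Longrightarrow\quad\sigma|_G=0.$$
The condition for $j$ implies the condition for all $j'\gg j$. Indeed, $D_j-D_{j'}$ is ample, so we can multiply a power of a given section by a section of a multiple of $D_j-D_{j'}$ that does not vanish at a prescribed point. We use this observation for similar conditions below.

**Lemma 4.1.** *Suppose that $(G,x)$ is $s/2$-thin and that $G$ lies in a subvariety $J$ smooth at $x$. There are $\eta>0$ and $j$ such that every $\sigma\in H^0(X,mD_j)$ with $\operatorname{ord}_x(\sigma|_J)\ge ms$ satisfies $\operatorname{ord}_y(\sigma|_J)\ge m\eta$ for all $y\in G\cap J_{\rm reg}$.*

*Proof.* Choose local coordinates at $x$ in which $J$ is defined by $z_{r+1}=\dots=z_n=0$. Let $\Delta\not\ni x$ be given by Lemma 3.1. Let $j_0$ be an index for which the thinness condition holds, and choose $j$ with $D_{j_0}-D_j$ ample.

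For a small rational $\eta\in(0,s/2)$ and sufficiently divisible $m$, the divisor $m(D_{j_0}-D_j-\eta\Delta)$ has a section $\tau$ that does not vanish at $x$. Replacing $\sigma$ by a power, we may assume that $m$ is of this kind.

Suppose that $|\alpha|\le m\eta$ and that $\alpha$ involves only the first $r$ variables. Then $\tau\,\partial^\alpha\sigma$ is a section of $mD_{j_0}$ whose restriction to $J$ has order at least $ms/2$ at $x$. It therefore vanishes on $G$. This gives the assertion on a dense open subset of $G$, and semicontinuity gives it on $G\cap J_{\rm reg}$. ∎

### Proof of Theorem 1.3

*Step 1: the fibers.* For a generic point $x$, let $Z_s(x)$ be the closure of the union of all $G$ such that $(G,x)$ is $s$-thin. These closed sets shrink as $s$ decreases, so they equal a fixed set $Z(x)$ for $s\le s_0$. The construction commutes with $\operatorname{Aut}(k/k_0)$, so $s_0$ may be chosen independent of $x$.

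Call a subvariety $J$ containing a generic point of $X$ *saturated* if $Z(y)\subseteq J$ whenever $y\in J$ is generic over a field of definition of $J$. Here and below, such fields are countable, algebraically closed, and contain $k_0$. Since $X$ is saturated, there is a saturated subvariety $U$ of minimal dimension. Let $k_1$ be a field of definition of $U$, and let $y\in U$ be generic over $k_1$. We claim that $(U,y)$ is $s$-thin for every $s>0$.

Fix $s$, and consider the subvarieties $U'$, with $y\in U'\subseteq U$, for which there are $\eta>0$ and $j$ such that every $\sigma\in H^0(X,mD_j)$ satisfies
$$\operatorname{ord}_y(\sigma|_U)\ge ms\ \Longrightarrow\ \operatorname{ord}_{y'}(\sigma|_U)\ge m\eta\ \text{ for all }y'\in U'\cap U_{\rm reg}.\tag{4.1}$$
The point $\{y\}$ is one of them. Let $U'$ be a maximal one; we may assume that $\eta\le s_0$. Let $y'\in U'$ be generic over a field of definition $k_2\supseteq k_1(y)$ of $U'$. Since $y\in U'$, the point $y'$ is generic in $U$ over $k_1$. Thus $y'\in U_{\rm reg}$ and $Z(y')\subseteq U$.

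Suppose that $Z(y')\not\subseteq U'$. Then there is an $\eta/2$-thin pair $(G,y')$ with $G\subseteq U$ and $G\not\subseteq U'$. By Lemma 4.1, the implication (4.1) holds at the points of $G\cap U_{\rm reg}$ for suitable $\eta'>0$ and $j'$.

The set of points of $U_{\rm reg}$ where this implication holds is closed and invariant under $\operatorname{Aut}(k/k_2)$. Hence an irreducible component of its closure containing $G$ is defined over $k_2$. This component contains $y'$, so it contains $U'$, contradicting maximality.

Therefore $U'$ is saturated, and $U'=U$ by minimality. Now (4.1) forces $\sigma|_U=0$, which proves the claim.

The claim gives $U\subseteq Z(y)$, so $U=Z(y)$. In particular, $U$ is invariant under $\operatorname{Aut}(k/k_0(y))$. Hence the smallest field $\mathbb E_0\supseteq k_0$ over which $U$ is defined lies in the perfect closure of $k_0(y)$. The field $\mathbb E_0(y)$ is the function field of $U$ over $\mathbb E_0$, so it is regular over $\mathbb E_0$. Extending scalars to $k$, we obtain a fibration $\mathbb E$ of $X$.

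Since all generic points are conjugate, $U_x=Z(x)$ and $(U_x,x)$ is $s$-thin for every generic $x$ and every $s>0$. This is assertion ii).

*Step 2: positivity on the base.* We may assume that $e=\dim Y\ge1$. Put $c=2^{n+2}$, where $n=\dim X$, and put $s=s_0/c$. By Step 1 there are numbers $s_j\to0$ such that, for $j\gg0$, every nonzero element of $H^0(X,mD_j)|_{U_x}$ has order at most $ms_j$ at $x$. Fix $j$ with $s_j\le s/2$.

Write $V_m=H^0(X,mD_j)$ and $H_m=N(V_m)/m$. Choose $m$ such that $V=V_m$ is birational and $(H_m^n)\ge\frac12\sup_{m'}(H_{m'}^n)$. The inclusion $V_m^{m'}V_{m'}^m\subseteq V_{2mm'}$ gives
$$n\,(H_{m'}\cdot H_m^{n-1})\le(H_m+H_{m'})^n\le2^{n+1}(H_m^n).$$
By (2.1), the class $cH_m-H_{m'}$ is big whenever $V_{m'}\ne0$.

Take a model $Y$ defined over $k_0$ on which $\Pi_V$ is defined. Let $x$ be generic and put $y=f(x)$. We claim that every curve $C\subseteq Y$ through $y$ satisfies
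$$(\Pi_V\cdot C)\ge2^{-d-2}\,ms\operatorname{mult}_yC.\tag{4.2}$$

Let $G\subseteq X$ be the $(d+1)$-dimensional subvariety swept out by the fibers over $C$. Since $G\not\subseteq U_x=Z_{s_0}(x)$, the pair $(G,x)$ is not $s_0$-thin. So for some $m'$ there is $\sigma'\in V_{m'}$ with $0\ne\sigma'|_G\in\mathfrak m_{G,x}^{\lceil m's_0\rceil}$.

Lemma 2.1, applied over $k_0$, gives $\tau V_{m'}^a\subseteq V^b$ with $bm=cam'$, and $\tau$ is a unit at $x$. Thus $\sigma=\tau\sigma'^a\in V^b$ satisfies
$$0\neq\sigma|_G\in\mathfrak m_{G,x}^{\lceil bms\rceil}.$$
Taking powers, we may make $b$ arbitrarily large.

Pull back the flat family defining $\mathcal V_b$ to the normalization $\widetilde C$ of $C$. Consider a branch of $C$ at $y$, with multiplicity $\mu$ and local parameter $t$. Near the point over $x$ the family is smooth, with fiber coordinates $z_1,\dots,z_d$, and
$$\sigma\in(t^\mu,z_1,\dots,z_d)^{\lceil bms\rceil}.$$
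As a section of $\mathcal V_b|_{\widetilde C}$, write $\sigma=t^r\sigma_0$, with $\sigma_0$ nonzero at $t=0$. The value of $\sigma_0$ at $t=0$ is a nonzero element of $V^b|_{U_x}$ of order at least $bms-r/\mu$ at $x$. This order is at most $bms/2$, so $r\ge\mu bms/2$.

Summing over the branches, we see that $\sigma$ vanishes on a divisor $Q$ on $\widetilde C$ of degree at least $\frac12bms\operatorname{mult}_yC$. Multiplication by $\sigma$ embeds $\mathcal V_b|_{\widetilde C}(Q)$ in $\mathcal V_{2b}|_{\widetilde C}$. Since $\mathcal V_b$ and $\mathcal V_{2b}$ are globally generated, $\deg\mathcal V_{2b}|_{\widetilde C}\ge R_b\deg Q$. Dividing by $2bR_{2b}$ and letting $b\to\infty$ proves (4.2).

Put $\Pi_j=\Pi_V/m$. By (4.2), its Seshadri constant at $y$ is at least $2^{-d-2}s$, so $(\Pi_j^e)\ge(2^{-d-2}s)^e$. On the other hand, Proposition 3.2 i) gives
$$f^*\Pi_j\le D_j+s_j\Delta.$$
Let $M$ be ample on a fixed model of $Y$. Intersecting with $f^*M^{e-1}$ and $d$ ample divisors shows that $(\Pi_j\cdot M^{e-1})$ is bounded. Two applications of (2.1) now give $\Pi_j\le C_1M$ and then $M\le C_2\Pi_j$, with $C_1$ and $C_2$ independent of $j$. Letting $j\to\infty$, we obtain $f^*M\le C_2D$. This is assertion i).

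*Step 3: the dimension of the base.* Step 2 gives $\dim Y\le e(D)$. Conversely, let $\phi\in k(X)$ satisfy $\varepsilon N(k+k\phi)\le D$ for some rational $\varepsilon>0$. Each class $D_j-\varepsilon N(k+k\phi)$ is big. For very general $x$, some multiple $mD_j$ therefore has a section $\tau(\phi-\phi(x))^{m\varepsilon}$ with $\tau(x)\ne0$. By thinness, $\phi$ is constant on $U_x$. Thus
$$N(k+k\phi)\preceq D\quad\Longrightarrow\quad\phi\in\mathbb E.\tag{4.3}$$
Applying this to ratios of sections of multiples of an effective divisor $G\preceq D$, we get $\kappa(G)\le\dim Y$. ∎

### Proof of Theorem 1.1

*Step 1: reductions.* By extending the ground field and specializing, we may assume that $k$ is uncountable.

Choose a smooth alteration of $X$ on which the invariant $e$ of the pull-back of $D$ is as large as possible, and denote this value by $e$. By Lemma 2.2 i), one of the two hypotheses still holds there. It suffices to represent $D'$ there by an effective divisor of Iitaka dimension at least $e$. Indeed, pushing forward does not decrease the Iitaka dimension of an effective divisor, and $e(D)$ is an upper bound on $X$.

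After a further smooth alteration [dJ], we may assume that there is a surjective morphism $X\to Y_0$, with $\dim Y_0=e$, such that the pull-back $M$ of an ample divisor satisfies $M\preceq D$. Let $\mathbb E$ be the fibration of this new $X$ given by Theorem 1.3. By (4.3), it is a finite extension of $k(Y_0)$. Up to a fixed positive factor, intersecting with $M^e$ therefore amounts to restricting to a general fiber $U_x$.

If $d=0$, then $D'$ is big and we are done. Assume that $d\ge1$, and fix an ample divisor $A$.

The cone $\Phi=\{B\mid 0\le B\preceq D\}$ is the intersection of the pseudo-effective cone with the linear span of $\Phi$. It is thus closed and contains no line, so each of its elements is a finite sum of extremal classes.

Let $\mathcal K\subseteq N^1(X)_{\mathbf R}$ be the convex cone generated by the push-forwards to $X$ of the pull-backs of effective Cartier divisors on models of $Y$. Its elements are classes of effective $\mathbf R$-divisors. Since $M$ comes from a big divisor on these models, it lies in the relative interior of $\mathcal K$. We will prove:

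$(*)$ *Every extremal class $B$ of $\Phi$ either is the class of an effective $\mathbf R$-divisor or lies in $\overline{\mathcal K}$.*

This implies the theorem. For small $\varepsilon>0$ we have $D'-2\varepsilon M\in\Phi$, and $\overline{\mathcal K}+\varepsilon M\subseteq\mathcal K$. Hence $D'-\varepsilon M$ is numerically equivalent to an effective $\mathbf R$-divisor.

To prove $(*)$, suppose that $B$ is extremal and not the class of an effective $\mathbf R$-divisor. Every class between $0$ and $B$ is proportional to $B$. Hence $B$ dominates no prime divisor, and in particular $N_\sigma(B)=0$.

Choose an approximating sequence $(B_j)$. Let $H_j=N(H^0(X,mB_j))/m$, for an $m$ such that $|mB_j|$ has no fixed components. The push-forward of $H_j$ to $X$ is $B_j$.

Below we choose positive rational numbers $\eta_j\to0$, and we put $L_j=H_j+\eta_jA$. Then $L_j=N(V_j)/m_j$ for some birational subspace
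$$V_j\subseteq H^0\big(X,m_j(B_j+\eta_jA)\big).$$
If $B\le CD$, then for each $i$ the class $CD_i-B_j-\eta_jA$ is big for $j\gg0$. Multiplying by sections of its multiples and using Theorem 1.3 ii), we see that Proposition 3.2 applies to $V_j$ with $\ell=m_js_j$, where $s_j\to0$. The divisor $\Delta$ in that proposition does not depend on $j$.

*Step 2: we show that $(B\cdot A^{d-1}\cdot M^e)=0$.* Suppose that this number is positive. The nef classes $H_j+M$ then show that $\nu(D)\ge e+1$. We are therefore in the second case of the theorem, and we may assume that $D$ is effective.

Let $P=P_\sigma(D)$, an effective $\mathbf R$-divisor. Since $N_\sigma(B)=0$, subadditivity shows that $N_\sigma(CD-B)-CN_\sigma(D)$ is effective. Thus $B\le CP$. It follows that some component $\Gamma$ of $P$ satisfies $(\Gamma\cdot A^{d-1}\cdot M^e)>0$, so $\Gamma$ dominates $Y$. Let $\gamma>0$ be its coefficient in $P$, and include $\Gamma$ in the divisor $\Sigma$ of Proposition 3.2.

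Choose an approximating sequence $(P_j)$ for $P$ with each $P_j-P$ effective. Let $V_j'=H^0(X,m_j'P_j)$ have no fixed components, and put $H_j'=N(V_j')/m_j'$. Since $\nu(D)=e+1$, the definition of $\nu$ applied to $H_j+H_j'+M$ gives
$$(H_j^a\cdot H_j'^{\,b}\cdot A^{d-a-b}\cdot M^e)\to0\qquad\text{for }2\le a+b\le d.$$
Let $\eta_j\to0$ so slowly that all these numbers are at most $\eta_j^d$. Expanding powers of $L_j$, we find positive constants $c_1$ and $c_2$, independent of $j\gg0$, with
$$(L_j^d\cdot M^e)\ge c_1\eta_j^{d-1},\qquad(H_j'\cdot L_j^{d-1}\cdot M^e)\le c_2\eta_j^{d-1}.$$
By (2.1), there is a rational number $c$, independent of $j$, such that $cL_j-H_j'$ is big on the generic fiber of $f$. Lemma 2.1, applied over $\mathbb E$, gives
$$\tau\,V_j'^{\,a}\subseteq V_j^b\,\mathbb E,\qquad bm_j=cam_j',\qquad\tau\in\mathbb K^\times.$$

The space $V_j'$ contains a section that does not vanish on $\Gamma$. It also contains the function $1$, which as a section vanishes on $\Gamma$ to order at least $m_j'\gamma$. Comparing their $a$-th powers, we see that $\tau\in V_j^b\mathbb E$ vanishes as a section to order at least $am_j'\gamma=bm_j\gamma/c$ along $\Gamma$. Proposition 3.2 ii) gives
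$$\frac{\gamma}{2^{d+1}c}\,\Gamma\le B_j+\eta_jA+s_j\Delta.$$
In the limit, $B$ dominates $\Gamma$. This is a contradiction.

*Step 3: we show that $B\in\overline{\mathcal K}$.* Since $B\not\equiv0$, Step 2 forces $e\ge1$. We first check that
$$(B\cdot A^d\cdot M^{e-1})>0.\tag{4.4}$$
Let $r$ be the largest integer with $(B\cdot M^r\cdot A^{n-1-r})>0$, where $n=\dim X$, and suppose that $r\le e-2$. By the Hodge index theorem, the form
$$q(\alpha,\beta)=(\alpha\cdot\beta\cdot M^r\cdot A^{n-2-r})$$
has at most one positive eigenvalue. We have $q(M,M)>0$ and $q(B,M)=0$. We also have $q(B,B)\ge0$, because $B$ is a limit of multiples of linear systems without fixed components. Hence $B$ lies in the kernel of $q$, contradicting $q(B,A)>0$. This proves (4.4).

By Step 2 and the bound $\nu(D)\le e+1$, we have $(H_j^a\cdot A^{d-a}\cdot M^e)\to0$ for $1\le a\le d$. Let $\eta_j\to0$ so slowly that these numbers are at most $\eta_j^d$. Then, with $c_3$ independent of $j$,
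$$(L_j^d\cdot M^e)\le c_3\eta_j^d,\qquad(L_j^{d+1}\cdot M^{e-1})\ge\eta_j^d\,(B_j\cdot A^d\cdot M^{e-1}).$$

Let $Q_j\in\overline{\mathcal K}$ be the push-forward to $X$ of $f^*\Pi_{V_j}/m_j$, divided by the degree of $X'\to X$. By (3.2) and (4.4), the numbers $(Q_j\cdot A^d\cdot M^{e-1})$ are bounded below by a positive constant. By Proposition 3.2 i),
$$0\le Q_j\le B_j+\eta_jA+s_j\Delta.$$
A subsequence of $(Q_j)$ therefore converges to a nonzero class $Q\in\overline{\mathcal K}$ with $0\le Q\le B$. Since $B$ is extremal, it is a positive multiple of $Q$. This proves $(*)$ and the theorem. ∎

If $D'$ is a $\mathbf Q$-divisor, the effective representative can be chosen rational. Indeed, its coefficients form a positive solution of a rational linear system.

The following relative statement has the form of Schnell's fiber space conjecture [Sch], with an arbitrary divisor in place of the canonical one.

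**Corollary 4.2.** *Let $g\colon X\to T$ be a surjective morphism of smooth projective varieties over $k$, with smooth connected geometric generic fiber $F$. Let $L$ be a pseudo-effective $\mathbf Q$-divisor on $X$ such that $\kappa(L|_F)\ge0$ and $\nu(L|_F)\le\kappa(L|_F)+1$. For every big $\mathbf Q$-divisor $N$ on $T$, the divisor $L+g^*N$ is numerically equivalent to an effective $\mathbf Q$-divisor of Iitaka dimension at least $\kappa(L|_F)+\dim T$.*

*Proof.* For $c\gg0$, the divisor $D=L+c\,g^*N$ satisfies $\kappa(D)\ge\kappa(L|_F)+\dim T$. Indeed, sections defining the Iitaka map of $L$ on the generic fiber extend to $X$ after twisting by a sufficiently ample divisor on $T$. Lemma 2.2 ii) now gives
$$\nu(D)\le\nu(L|_F)+\dim T\le\kappa(D)+1\le e(D)+1.$$
Since $L$ is pseudo-effective, we have $\frac1cD\le L+g^*N\le D$. Apply Theorem 1.1. ∎

*Proof of Corollary 1.2.* We may assume that $\kappa(F)\ge0$. By [Pat2, Thm. 1.1], a surjective morphism of smooth projective varieties in characteristic $p$ with integral, non-uniruled geometric generic fiber has pseudo-effective relative canonical divisor. We may thus apply Corollary 4.2 with $L=K_{X/T}$ and $N=K_T$. Over $\overline{\mathbf F}_p$ every numerically trivial line bundle is torsion, so the resulting divisor is $\mathbf Q$-linearly equivalent to $K_X$. ∎

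**Example 4.3.** The bound $\nu(D)\le e(D)+1$ cannot be relaxed. Over $\mathbf C$, let $S$ be Mumford's ruled surface [Laz, Ex. 1.5.2]. It carries a divisor $L$ with $(L^2)=0$ that is positive on every curve. No positive multiple of $L$ is numerically equivalent to an effective divisor.

On $S\times\mathbf P^1$, let $G$ be a fiber of the second projection and put $W=L+G$. Let $D$ be the tautological divisor on the fourfold $X=\mathbf P(\mathcal O\oplus\mathcal O(W))$.

The divisor $D$ is nef and effective. Since $W^2\not\equiv0$ and $W^3=0$, we have $\nu(D)=3$. Since $D-W$ is effective and $L$ is nef, $D$ dominates $G$, so $e(D)\ge1$.

Every numerically trivial divisor $Q$ on $X$ comes from $S$, and
$$H^0(X,mD+Q)=\bigoplus_{i=0}^mH^0(S,iL+Q)\otimes H^0(\mathbf P^1,\mathcal O(i))=H^0(S,Q).$$
Thus every effective divisor numerically equivalent to $D$ has Iitaka dimension $0$. By Theorem 1.1 we must have $e(D)=1$, so $\nu(D)=e(D)+2$.
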